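# Normal smoothings of strict hyperbolizations without smoothing theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontaneda proved that the Charney–Davis strict hyperbolization of a smoothly cubulated manifold has a normal smooth structure with good tangential properties. We give a short, self-contained proof that works uniformly in all dimensions. The link smoothings are read off from the differential of the cubulation, and the required diffeomorphism and embedding are given by explicit formulas.

## 1. Statement and background

**Cubulations.** A *smooth cubulation* is a homeomorphism $f:K\to M$, from a cube complex onto a smooth $n$-manifold without boundary, that is a smooth embedding on each closed cube. Cubes have side $1$. The complex $K$ is locally finite, but need not be finite.

If $\sigma$ is a face of $\tau$, write $\tau=\sigma\times[0,1]^d$ with $\sigma=\sigma\times0$. The orthants $[0,\infty)^d$, for all $\tau\supset\sigma$, glue to form the *normal cone* $C_\sigma$. It carries the Euclidean norm $|x|$ and the maximum norm $|x|_\infty$. The *link* is $L_\sigma=\{|x|=1\}$. We regard $(y,x)\in\sigma\times C_\sigma$ as a point of $K$ when $|x|_\infty\le1$.

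A *link smoothing* of a cube $\sigma$ of codimension $m$ is a homeomorphism $h_\sigma:S^{m-1}\to L_\sigma$. Its cone $tv\mapsto t\,h_\sigma(v)$ identifies $\mathbb R^m$ with $C_\sigma$, preserving Euclidean norms and dilations. We give $C_\sigma$ the resulting smooth structure, so $|x|^2$ is smooth. Given link smoothings of all cubes, the *normal atlas of $K$* consists of the inclusions $\sigma^\circ\times\{|x|<1\}\to K$, where $\sigma^\circ$ is the open cube.

**Hyperbolization.** Let $X$ be a Charney–Davis piece of dimension $n$ [CD]. It is a compact hyperbolic manifold with corners whose faces are indexed by those of $[0,1]^n$. Near each point it is isometric to an orthant
$$\{z\in\mathbb H^n:\ \langle z,e_a\rangle\ge0\ \text{ for } a\in J\}.\tag{1}$$
Here $\mathbb H^n\subset\mathbb R^{1,n}$ is the upper sheet of $\langle z,z\rangle=-1$, and $J$ is the set of facets through the point. The $e_a$ are orthonormal, and facet $a$ is given by $\langle z,e_a\rangle=0$.

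The *strict hyperbolization* $K_X$ is obtained by gluing copies of $X$ isometrically along faces, in the pattern of the cubes of $K$. It is the disjoint union of open faces $X_\sigma^\circ$, and the cone of normal vectors at any point of $X_\sigma^\circ$ is $C_\sigma$. Fix any $r_0>0$ smaller than the widths of the normal neighbourhoods of the faces. The *normal atlas of $K_X$* consists of the open topological embeddings
$$H_\sigma:X_\sigma^\circ\times\{x\in C_\sigma:|x|<1\}\to K_X,\qquad H_\sigma(p,x)=\exp_p(r_0x).$$
A normal atlas with smooth transition maps defines a *normal smooth structure*.

A *folding* is a map $c:K\to[0,1]^n$ that takes each cube isometrically onto a face.

**Theorem (Ontaneda).** *Every smooth cubulation $f:K\to M$ has link smoothings with the following properties.*

* **(A)** *The normal atlas of $K_X$ is smooth, for every $X$ and $r_0$ as above.*
* **(B)** *The normal atlas of $K$ is smooth, and $K$ with this structure is diffeomorphic to $M$.*
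* **(C)** *If $K$ has a folding, then, with these structures, $K_X$ embeds smoothly in $K\times X$ with trivial normal bundle.*

Part (A) is the Main Theorem of [O2], and (C) is its Addendum. The folding in (C) is also assumed there [O2, §3]. Part (B) is the Main Theorem of [O1]. These results underlie Riemannian hyperbolization [O3].

**Previous proofs.** The only general proof I know is Ontaneda's. It deduces (A) from (B). The proof of (B) in [O1] uses:

* the Kirby–Siebenmann classification, concordance and product structure theorems;
* low homotopy groups of $\mathrm{TOP}/\mathrm O$ and the classification of low-dimensional homotopy spheres;
* the $h$-cobordism theorem;
* separate arguments for four-dimensional manifolds and links.

The proof of (C) takes three appendices of [O2] to construct a $C^1$ diffeomorphism onto a fibre product. Bustamante, Reyes and Riolo [BRR] have since used these structures, and compared them with the hyperbolic structure when $K$ is flat.

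**What is new.** The contribution is the proof, which uses none of the results just listed and no result of [O1] or [O2]. It needs only basic differential topology, excision and covering spaces.

The difficulty is that each link inherits a smooth structure from earlier choices, and this must be a standard sphere. We carry through the induction a smooth map at bounded distance from $df$ (Proposition 2). This map exhibits the diffeomorphism from the next link to the sphere. Parts (A), (B) and (C) then follow from formulas (4), (5) and (6), respectively. The proof of (A) is complete at the end of §4.

Some ingredients have earlier sources. Lemma 1 is an observation of Ontaneda, reproved here. The use of the differential of a smooth triangulation goes back to Whitehead [W]. In §6, the regular-value argument follows [DJ] and [CD], and the idea of lifting a slow-down map of the cube to $X$ is from [O2].

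## 2. Compatible link smoothings

For $\tau\supset\sigma$, let $O_{\sigma\tau}=(0,\infty)^d\subset C_\sigma$ be the open orthant of $\tau$. The union of the $O_{\sigma\tau'}$ with $\tau'\supset\tau$ is open in $C_\sigma$, and it splits as
$$O_{\sigma\tau}\times C_\tau\subset C_\sigma,\qquad x=(w,x'),\qquad |x|^2=|w|^2+|x'|^2.\tag{2}$$
The sets (2) with $\tau\ne\sigma$ cover $C_\sigma\setminus0$. Call a family of link smoothings *compatible* if all the inclusions (2) between its members are diffeomorphisms onto their images.

**Lemma 1.** *Suppose that all $\tau\supsetneq\sigma$ have compatible link smoothings. Then the charts (2) make $C_\sigma\setminus0$ a smooth manifold, $L_\sigma$ is a compact submanifold, and $(t,u)\mapsto tu$ is a diffeomorphism $(0,\infty)\times L_\sigma\to C_\sigma\setminus0$. Any diffeomorphism $h_\sigma:S^{m-1}\to L_\sigma$ is compatible with the given smoothings.*

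*Proof.* Let $x\in O_{\sigma\tau'}$. Every chart containing $x$ comes from a cube $\tau\subset\tau'$. By hypothesis, it induces the same smooth structure near $x$ as the chart of $\tau'$.

In each chart, $|x|$ and the dilation map $(t,x)\mapsto tx$ are smooth. Thus $L_\sigma$ is a regular level set of $|x|$, and $(t,u)\mapsto tu$ has the smooth inverse $x\mapsto(|x|,x/|x|)$. In these polar coordinates, the cone on $h_\sigma$ is $\mathrm{id}\times h_\sigma$. ∎

## 3. Construction of the link smoothings

Embed $M$ in some $\mathbb R^\ell$ as a closed subset. For $y\in\sigma$, the differentials of $f$ on the cubes containing $\sigma$ give a map $df_y:C_\sigma\to T_{f(y)}M$ that is linear on each orthant. Let $\nu_\sigma(y)$ be the orthogonal complement of $df_y(T\sigma)$ in $T_{f(y)}M$, and let $\pi^\sigma_y:\mathbb R^\ell\to\nu_\sigma(y)$ be orthogonal projection.

**Proposition 2.** *There are compatible link smoothings of all cubes, smooth maps $g_\sigma:\sigma\times C_\sigma\to\mathbb R^\ell$, and numbers $R_\sigma\ge1$, with $R_\sigma\ge R_\tau$ for $\sigma\subset\tau$, such that:*

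* **(a)** *for each $y\in\sigma$, the map $\pi_y^\sigma g_\sigma(y,\cdot):C_\sigma\to\nu_\sigma(y)$ is a local diffeomorphism;*
* **(b)** *if $\tau\supsetneq\sigma$ and all coordinates of $w\in O_{\sigma\tau}$ exceed $R_\sigma$, then*
$$g_\sigma\bigl(y,(w,x')\bigr)=df_y(w)+g_\tau(y,x').$$

In codimension one, $g_\sigma(y,\cdot)$ simply rounds the corner between two rays.

*Proof.* We use induction on the codimension $m$. For $m=0$ the cone is a point, and we take $g_\sigma=0$ and $R_\sigma=1$. Let $m\ge1$, and give $C_\sigma\setminus0$ and $L=L_\sigma$ the smooth structures of Lemma 1. A smooth orthonormal frame over the cube $\sigma$ identifies each $\nu_\sigma(y)$ with $\mathbb R^m$.

**Step 1: the map is already given outside a compact set.** Put $R=\max_{\tau\supsetneq\sigma}R_\tau$. On $\sigma\times\{|x|_\infty>R\}$ define
$$g(y,x)=df_y(w)+g_\tau(y,x'),$$
using any splitting $x=(w,x')$ as in (2) in which $\tau\neq\sigma$ and all coordinates of $w$ exceed $R$. By (b) for $\tau$, each choice gives the same value as the *maximal splitting*, where $w$ consists of all the coordinates of $x$ that exceed $R$. Hence $g$ is well defined and smooth.

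Put $\gamma(y,x)=\pi^\sigma_yg(y,x)$. Then $\gamma(y,\cdot)$ is a local diffeomorphism, because its derivative is block triangular. Indeed, since $f|_\tau$ is an immersion, the $w$-directions map isomorphically onto the kernel of the projection $\nu_\sigma(y)\to\nu_\tau(y)$. After this projection, the $x'$-directions map isomorphically onto $\nu_\tau(y)$, by (a) for $\tau$.

**Step 2: polar coordinates adapted to $\gamma$.** The map $\alpha(y,u)=\pi^\sigma_y\,df_y(u)$ is continuous and nowhere zero on the compact set $\sigma\times L$. In the maximal splitting, $|x'|_\infty\le R$. So $df_y(x)-df_y(w)$, $g_\tau(y,x')$ and $\frac{d}{ds}\big|_{s=1}g_\tau(y,sx')$ are all bounded. It follows that, uniformly as $t\to\infty$,
$$\gamma(y,tu)=t\,\alpha(y,u)+O(1),\qquad \partial_t\gamma(y,tu)=\alpha(y,u)+O(1/t).\tag{3}$$
In particular, there is $t_0$ such that $|\gamma|>0$ and $\partial_t|\gamma|>0$ for $t\ge t_0$.

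Take a smooth nondecreasing $\chi$ that is $0$ for $t\le t_0$ and $1$ for $t\ge t_0+1$. Take $\varepsilon_0>0$ so small that $\varepsilon_0t\le|\gamma(y,tu)|$ for $t_0\le t\le t_0+1$. Set
$$r(y,t,u)=(1-\chi(t))\,\varepsilon_0t+\chi(t)\,|\gamma(y,tu)|.$$
Then $\partial_tr>0$, and $r$ runs from $0$ to $\infty$ along each ray. Thus $(y,r,u)$ are smooth coordinates on $\sigma\times(C_\sigma\setminus0)$. For some $r_1$ and all $r\ge r_1$ we have $r=|\gamma|$, so
$$\gamma=r\,\theta_{y,r}(u)$$
for a smooth family of maps $\theta_{y,r}:L\to S^{m-1}$. By Step 1 these are local diffeomorphisms.

**Step 3: each $\theta_{y,r}$ is a diffeomorphism.** Fix $y_0\in\sigma^\circ$. By (3), $\theta_{y,r}$ is homotopic to $\alpha(y_0,\cdot)$ as a map $L\to\mathbb R^m\setminus0$. We check that this map is a homology isomorphism.

Identify a tubular neighbourhood of $f(\sigma^\circ)$ in $M$ with $\sigma^\circ\times\mathbb R^m$, using our normal frame. Then $f$ becomes a homeomorphism between neighbourhoods of $\sigma^\circ\times0$ in $\sigma^\circ\times C_\sigma$ and in $\sigma^\circ\times\mathbb R^m$, equal to the identity on $\sigma^\circ\times0$. Let $f^\perp$ be its $\mathbb R^m$-component. By excision and the contractibility of $\sigma^\circ$, the germ $f^\perp(y_0,\cdot)$ induces an isomorphism
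$$H_*(C_\sigma,C_\sigma\setminus0)\to H_*(\mathbb R^m,\mathbb R^m\setminus0).$$
So for small $t$, the map $u\mapsto f^\perp(y_0,tu)/t$ is a homology isomorphism $L\to\mathbb R^m\setminus0$. It converges uniformly to $\alpha(y_0,\cdot)$ as $t\to0$.

Thus $\theta_{y,r}$ is a homology isomorphism. If $m=1$, it is therefore a bijection. If $m\ge2$, it is a connected covering of degree $\pm1$. In both cases it is a diffeomorphism.

Define $h_\sigma=\theta_{y_0,r_1}^{-1}$. By Lemma 1 it is compatible with the earlier link smoothings.

**Step 4: filling in.** Choose a smooth map $\kappa:\sigma\times(0,\infty)\to\sigma\times[r_1,\infty)$ that equals $(y_0,r_1)$ for $r\le r_1$ and is the identity for $r\ge r_1+1$. A convex combination will do. Put
$$\tilde\gamma=r\,\theta_{\kappa(y,r)}(u).$$
For each $y$ this is a diffeomorphism $C_\sigma\setminus0\to\mathbb R^m\setminus0$, and it equals $\gamma$ for large $t$. For small $t$ it equals $\varepsilon_0t\,h_\sigma^{-1}(u)$, which is $\varepsilon_0$ times the chart $C_\sigma\to\mathbb R^m$. Hence $\tilde\gamma$ extends smoothly over $\sigma\times0$, and each $\tilde\gamma(y,\cdot)$ is a diffeomorphism $C_\sigma\to\nu_\sigma(y)$.

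Finally, set
$$g_\sigma=\tilde\gamma+\chi(|x|)\,(g-\gamma).$$
Then $\pi^\sigma_yg_\sigma=\tilde\gamma$, which gives (a). Also $g_\sigma=g$ for large $|x|$, which gives (b) for a sufficiently large $R_\sigma\ge R$. ∎

We use these link smoothings from now on.

## 4. Proof of (A)

Replace $H_\sigma$ by
$$E_\sigma(p,x)=\exp_p\Bigl(\frac{\operatorname{arsinh}|x|}{|x|}\,x\Bigr),\qquad |x|<\sinh r_0.$$
The two charts differ by a diffeomorphism between balls in $\mathbb R^m$. So it suffices to show that the $E_\sigma$ form a smooth atlas.

Let $z=E_\sigma(p_0,x_0)$ with $x_0\in O_{\sigma\tau}$. Then $z\in X_\tau^\circ$. Indeed, the normal geodesic enters $X_\tau^\circ$, and if it met another facet before time $r_0$ it would cross that facet and leave the piece. We show that $E_\tau^{-1}E_\sigma$ is a local diffeomorphism at $(p_0,x_0)$. This is enough, because $\tau$ depends only on $z$.

Let $j=\dim\sigma$ and $j+d=\dim\tau$. Along the geodesic from $p_0$ to $z$, develop each piece containing $X_\tau$ into
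$$\mathbb H^n\subset\mathbb R^{1,j}\times\mathbb R^d\times\mathbb R^{n-j-d},$$
so that the facets containing $X_\sigma$ become coordinate hyperplanes, $X_\sigma$ lies in the first factor, and $X_\tau$ lies in the first two. Since $\exp_p(tu)=p\cosh t+u\sinh t$ for unit vectors $u$,
$$E_\sigma\bigl(p,(w,x')\bigr)=\Bigl(\sqrt{1+|w|^2+|x'|^2}\;p,\ w,\ x'\Bigr),\qquad E_\tau(q,x')=\Bigl(\sqrt{1+|x'|^2}\;q,\ x'\Bigr).$$
Therefore, in all these pieces at once,
$$E_\tau^{-1}E_\sigma\bigl(p,(w,x')\bigr)=\Bigl(E_\sigma\Bigl(p,\frac{w}{\sqrt{1+|x'|^2}}\Bigr),\ x'\Bigr).\tag{4}$$

By compatibility, $(w,x')\in O_{\sigma\tau}\times C_\tau$ are smooth coordinates on $C_\sigma$ near $x_0$. The function $|x'|^2$ is smooth on $C_\tau$. The map $(p,w)\mapsto E_\sigma(p,w)=(\sqrt{1+|w|^2}\,p,w)$ is a local diffeomorphism into $X_\tau^\circ$. Hence (4) is a local diffeomorphism. ∎

## 5. Proof of (B)

At a point of $\tau^\circ$, the transition from the chart of $\sigma\subset\tau$ to the chart of $\tau$ is $(y,(w,x'))\mapsto((y,w),x')$. By compatibility, the normal atlas of $K$ is therefore smooth. It remains to construct a diffeomorphism $K\to M$.

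Fix a smooth function $\lambda$ on $[0,\infty)$ with $0\le\lambda(t)\le t$, such that $\lambda=0$ on $[0,\frac12]$, $\lambda'>0$ on $(\frac12,\infty)$, and $\lambda(t)=t$ for $t\ge1$. For $0<\delta<\frac14$ put
$$b(t)=t-\delta\lambda(t/\delta),\qquad \rho(t)=t-b(t)+b(1-t)\quad(0\le t\le1).$$
Thus $\rho$ collapses the $\delta/2$-neighbourhoods of $0$ and $1$ to these points, and is the identity on $[\delta,1-\delta]$. It moves points by at most $\delta$, and its first derivatives in $t$ and $\delta$ are bounded independently of $\delta$. Since $\rho(1-t)=1-\rho(t)$, applying $\rho$ to every coordinate of every cube defines a map $\rho:K\to K$.

**Finite $K$.** Put $R=\max R_\sigma$ and $\varepsilon=\delta/(4R)$. Consider the open sets
$$U_\sigma=\{k=(y,x)\in\sigma^\circ\times C_\sigma:\ \operatorname{dist}(y,\partial\sigma)>\delta/4,\ \ |x|_\infty<\delta/2\}.$$
On $U_\sigma$, the point $p=\rho(k)$ lies in $\sigma$ and is a smooth function of $y$ alone. Define
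$$G(k)=f(p)+df_p(y-p)+\varepsilon\,g_\sigma(p,x/\varepsilon).\tag{5}$$
This is the first-order Taylor polynomial of $f$ at $p$, with its normal part rounded.

Given $k$, round to $0$ or $1$ each of its coordinates that is within $\delta/4$ of that value. The resulting point lies in an open cube $\tau^\circ$, and $k\in U_\tau$. If also $k\in U_\sigma$, then $\sigma\subset\tau$ and $x=(w,x')$, where all coordinates of $w/\varepsilon$ exceed $R$. By (b), formula (5) gives the same value for $\sigma$ as for $\tau$. Hence $G:K\to\mathbb R^\ell$ is well defined and smooth.

On $U_\sigma$ we have $|y-p|=O(\delta)$ and $\partial p/\partial y=O(1)$, and $(p,x/\varepsilon)$ stays in the fixed compact set $\sigma\times\{|x|_\infty\le2R\}$. When (5) is differentiated, the two terms $\pm df_p\,\partial p/\partial y$ cancel. We obtain
$$G=f(p)+O(\delta),\qquad \partial_yG=df_p|_{T\sigma}+O(\delta),\qquad \partial_xG=(\partial_xg_\sigma)(p,x/\varepsilon).$$

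Let $\Pi$ be the nearest-point retraction of a tubular neighbourhood of $M$ in $\mathbb R^\ell$. At points of $M$, its differential is orthogonal projection onto $TM$. So $d(\Pi G)$ is within $O(\delta)$ of
$$\bigl(df_p|_{T\sigma},\ \ d\Pi_{f(p)}\circ(\partial_xg_\sigma)(p,x/\varepsilon)\bigr).$$
By (a), these linear maps are injective. They lie in a compact family of injective maps that is independent of $\delta$. Thus, for small $\delta$, the map $\Pi G:K\to M$ is a local diffeomorphism.

For small $\delta$ we also have $|\Pi G-f|\le1$, so $\Pi G$ is proper and hence a covering. It is homotopic to the homeomorphism $f$ through $\Pi((1-s)f+sG)$. It therefore has one sheet, and is a diffeomorphism.

**Infinite $K$.** We use the same formula with variable $\delta$ and $R$. Choose a smooth $\psi:[0,1]\to[0,1]$ with $\psi=1$ on $[0,\frac14]$ and $\psi(t)+\psi(1-t)=1$. For a vertex $v$, let $\psi_v=\prod_i\psi(t_i)$ on each cube containing $v$, in coordinates $t_i$ with origin $v$. Let $\psi_v=0$ elsewhere. This is a partition of unity. Put
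$$R=\sum_vR_v\psi_v,\qquad \delta=\sum_v\delta_v\psi_v,\qquad\varepsilon=\delta/(4R),$$
where $0<\delta_v<\frac14$.

On $U_\sigma$ these are smooth functions of $y$ alone, and only the vertices of $\sigma$ contribute. In particular $R\ge R_\sigma$ there, so $G$ is well defined and smooth as before. Moreover $\delta$, $\varepsilon$ and their first derivatives are $O(\delta_\sigma)$, where $\delta_\sigma=\max_{v\in\sigma}\delta_v$. So $\partial p/\partial y$ is still bounded, and the only new term in $\partial_yG$ is a bounded multiple of $d\varepsilon$.

The estimates above therefore hold on $U_\sigma$ with error $O(\delta_\sigma)$, and with constants that depend on $\sigma$ but not on the $\delta_v$. Each cube thus imposes a positive upper bound on the $\delta_v$ at its vertices. By local finiteness all these bounds can be met, and we conclude as before. ∎

## 6. Proof of (C)

Let $c=(c_1,\dots,c_n)$ be a folding. Index the facets of $[0,1]^n$ and of $X$ by $a\in\{i0,i1:1\le i\le n\}$. Put
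$$s_{i0}=c_i,\quad s_{i1}=1-c_i\quad\text{on }K,\qquad\qquad \xi_a=\sinh\operatorname{dist}(\cdot,X_a)\quad\text{on }X.$$

By compactness there is $\delta_0>0$ such that every $\delta_0$-ball in $X$ is isometric to a $\delta_0$-ball in an orthant (1), with the following properties. The set $J$ contains no two opposite facets, $\xi_a=\langle\cdot,e_a\rangle$ on the ball for $a\in J$, and $\xi_a>\delta_0$ on the ball for $a\notin J$. We compute in these charts. Fix a constant $\delta<\frac14$ much smaller than $\delta_0$, and let $b$ and $\rho$ be as in §5.

Choose a smooth $\eta$ with $\eta(t)=t$ on $[0,\delta]$, $\eta'>0$ on $[0,2\delta)$, and $\eta=\frac12$ on $[2\delta,\infty)$. For $\mu\ge1$, define the smooth map $\varphi^\mu:X\to[0,1]^n$ by
$$\varphi^\mu_i=\tfrac12+\eta(\mu\,\xi_{i0})-\eta(\mu\,\xi_{i1}).$$
The map $\varphi=\varphi^1$ sends each open face of $X$ into the corresponding open face of the cube. Hence, as a topological space,
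$$K_X=\{(k,z)\in K\times X:\ c(k)=\varphi(z)\}.$$
This inclusion into $K\times X$ is not smooth, and we now correct it. Define
$$N=\Bigl(1+\sum_ab(s_a)\bigl(2s_a-b(s_a)\bigr)\Bigr)^{1/2},\qquad \Psi(k,z')=\rho(c(k))-\varphi^{N(k)}(z'),\qquad Z=\Psi^{-1}(0).$$
Near $\sigma^\circ$, in the coordinates $(y,x)$, the map $\rho\circ c$ is a smooth function of $y$, and $N^2$ is $|x|^2$ plus a smooth function of $y$. So $N\ge1$ is smooth on $K$, and $\Psi:K\times X\to\mathbb R^n$ is smooth.

Our embedding is
$$\Phi(k,z)=(k,z'),\qquad\text{where}\qquad N(k)\,z'=z-\sum_ab(s_a(k))\,e_a.\tag{6}$$

**$\Phi$ is a homeomorphism $K_X\to Z$.** Fix $k$, and let $A=\{a:s_a(k)<\delta\}$. Only facets in $A$ contribute to $N$ and to (6). Call $i$ *free* if neither $i0$ nor $i1$ lies in $A$. The fibres over $k$ are given by the following equations:
$$
\begin{array}{lll}
K_X: & \xi_a(z)=s_a\quad(a\in A), & \varphi_i(z)=c_i\quad(i\text{ free});\\[2pt]
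Z: & N\xi_a(z')=s_a-b(s_a)\quad(a\in A),\qquad & \varphi^N_i(z')=c_i\quad(i\text{ free}).
\end{array}
$$
In a chart about a point of either fibre we have $A\subset J$, and (6) gives
$$N\langle z',e_a\rangle=\langle z,e_a\rangle-b(s_a)\qquad(a\in J).$$
This turns each system of equations into the other, since facets outside $J$ contribute only the constant $\eta=\frac12$. It also preserves the orthant inequalities. Under either system,
$$N^2\langle z',z'\rangle=\langle z,z\rangle-(N^2-1),$$
so $z$ lies on the hyperboloid exactly when $z'$ does.

The two points are $O(\delta)$ apart, so both lie in the chart. Formula (6) commutes with isometries that respect the facets, so it is independent of the chart. Thus $\Phi$ is a continuous bijection onto $Z$, and solving (6) for $z$ gives a continuous inverse.

**$\Phi$ is a smooth immersion.** Work near a point of $X_\sigma^\circ$, in the chart $E_\sigma(p,x)$. Let $I$ be the set of facets of the cube that contain $c(\sigma)$. For $a\in I$, the numbers $\xi_a(z)=s_a(k)=b(s_a(k))$ are the coordinates of $x$. So $k=(y,x)$, with the same $x\in C_\sigma$. By the formula for $E_\sigma$ in §4,
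$$z-\sum_{a\in I}\xi_a(z)\,e_a=\sqrt{1+|x|^2}\;p.$$
The coordinates of $y$ are smooth functions of the numbers $\xi_a(z)=\sqrt{1+|x|^2}\,\langle p,e_a\rangle$ for $a\in J\setminus I$. Equation (6) becomes
$$N(y,x)\,z'=\sqrt{1+|x|^2}\;p-\sum_{a\notin I}b(s_a)\,e_a,$$
and the last sum is a smooth function of $y$.

Hence $(y,x,z')$ depends smoothly on $(p,x)$. Conversely, the same equation expresses $p$ as a smooth function of $(y,x,z')$. So $\Phi$ is an immersion, and therefore a smooth embedding with image $Z$.

**The normal bundle is trivial.** At $(k,z')\in Z$ there are two kinds of index $i$.

* Suppose $N\xi_a(z')<2\delta$ for $a=i0$ or $a=i1$. Then the $X$-component of $d\Psi_i$ is a nonzero multiple of $d\xi_a$. These forms $d\xi_a$ are independent, because the $\langle\cdot,e_a\rangle$ are part of a coordinate system on $\mathbb H^n$.
* Otherwise $\varphi_i^N$ has value $\frac12$ and zero differential at $(k,z')$. Then $c_i(k)=\frac12$ and $d\Psi_i=dc_i$. These forms have zero $X$-component. They are independent, because such $c_i$ are among the coordinates $y$ of the open cube containing $k$.

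Thus $d\Psi$ is onto along $Z$. It vanishes on $TZ$, so it maps the rank $n$ normal bundle of $Z$ isomorphically onto $Z\times\mathbb R^n$. This proves (C) and completes the proof of the theorem. ∎

## 7. Comparison with the usual fibre product

This section is not needed for the theorem. In [O2, Proposition 4.3], part (C) takes the form of a diffeomorphism from $K_X$ to a smooth fibre product
$$\hat Z=\{(k,z):\hat\rho(c(k))=\hat\varphi(z)\}.$$
Here $\hat\varphi:X\to[0,1]^n$ is smooth and transverse to the faces, and the preimage of each face is the corresponding face of $X$. The map $\hat\rho$ is a smooth homeomorphism of $[0,1]$, with $\hat\rho'>0$ on $(0,1)$, such that $\hat\rho\circ c$ is smooth. We show that $Z$ is diffeomorphic to every such $\hat Z$.

Deform $\Psi$ in two stages. First replace $N$ by $N^{1-t}$ for $0\le t\le1$. Then use the linear interpolation $(\rho_t,\varphi_t)$ from $(\rho,\varphi)$ to $(\hat\rho,\hat\varphi)$.

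At every zero, the derivative in the variables $(y,z)$ is onto. In the first stage this is the argument at the end of §6. In the second stage, if $\varphi_{t,i}(z)\in\{0,1\}$, then $z$ lies on the corresponding facet $a$ and $\rho_t\circ c_i$ has an extremum at $k$. So the derivative of the $i$-th equation is a nonzero multiple of $d\xi_a$. For every other $i$, its $y$-component is a nonzero multiple of $dc_i$.

To apply the implicit function theorem at the corners, enlarge $X$ slightly. Near each facet $a$, extend the coordinate of $\varphi^\mu$ or $\hat\varphi$ that defines it as a positive multiple of the signed function $\xi_a$. This creates no new zeros.

In each stage the zero sets then form a manifold that submerses onto $[0,1]$. By a partition of unity, $\partial_t$ lifts to a vector field on it whose $K$-component is tangent to the open cubes. Each trajectory stays in a compact set $\sigma\times X$, so the flow exists for all $t\in[0,1]$. The two flows give a diffeomorphism $Z\to\hat Z$. ∎
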